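\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{quest}{Question}

\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}
\title[Ryll-Nardzewski's theorem without weak continuity]{The nonlinear
Ryll-Nardzewski theorem without weak continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a weakly compact convex subset of a Banach space with the
Radon--Nikod\'{y}m property. We prove that every norm-distal semigroup of
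nonexpansive self-mappings of $Q$ has a common fixed point, and that its fixed
points form a nonexpansive retract of $Q$. For these spaces, this removes the
assumption of weak continuity from Wi\'{s}nicki's nonlinear Ryll-Nardzewski
theorem. In particular, some point of $Q$ is fixed by all isometries of $Q$
into itself. In contrast, every infinite group acts isometrically and without a
fixed point on a weakly compact convex subset of an $L_1$-space. For continuous
actions, we extend both the weak$^{\ast}$ and the locally convex version of
Wi\'{s}nicki's theorem to fragmented compact convex sets.
\end{abstract}

\subjclass[2010]{Primary 47H10; Secondary 37B05, 46B22, 47H20}
\maketitle

\section{Introduction}

A semigroup of isometries of a weakly compact convex set is known to have a
common fixed point under two quite different kinds of hypotheses. Those of the
first kind restrict the norm. Brodski\u{\i} and Mil'man \cite{BrMi} treated
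surjective isometries of sets with normal structure, and Lim, Lin, Petalas and
Vidalis \cite{LLPV} treated arbitrary isometries in uniformly convex spaces.
Hypotheses of the second kind restrict the mappings. The model here is the
theorem of Ryll-Nardzewski \cite{Ry0,Ry}, in which the mappings are affine and
the semigroup only needs to be distal. Wi\'{s}nicki \cite[Theorems A and B]{Wi}
found the following nonlinear form of it.

\begin{theorem}[Wi\'{s}nicki]\label{wis}
Let $(S,Q)$ be a nonexpansive and distal dynamical system. Assume that either
\begin{enumerate}[(a)]
\item $Q$ is a weak$^{\ast}$ compact convex set with the Radon--Nikod\'{y}m
property in a dual Banach space and every $s\in S$ is weak$^{\ast}$ continuous,
or
\item $Q$ is a weakly compact convex set in a locally convex space and every
$s\in S$ is weakly continuous.
\end{enumerate}
Then the set $F(S)$ of common fixed points is a nonempty nonexpansive retract
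of $Q$.
\end{theorem}

In this paper a \textit{dynamical system} $(S,Q)$ is just an action of a
semigroup $S$ on a nonempty set $Q$. Unlike in \cite{Wi}, continuity in a weak
topology is not part of the definition. Suppose that $Q$ lies in a real locally
convex space whose topology $\tau$ is given by a family $\mathcal N$ of
seminorms. The system is \textit{nonexpansive} (more precisely,
$\mathcal N$-nonexpansive) if each $s\in S$ is $1$-Lipschitz for each
$p\in\mathcal N$. It is \textit{distal} (more precisely, $\tau$-distal) if,
whenever $x\neq y$, the set $\{sx-sy:s\in S\}$ misses a $\tau$-neighbourhood of
$0$. In a Banach space both notions refer to the norm, so that every semigroup
of isometries is nonexpansive and distal.

The proof of Theorem \ref{wis} applies Furstenberg's theorem on compact distal
systems to the weak or weak$^{\ast}$ topology of $Q$, and so it cannot begin
without continuity in that topology. Continuity is also assumed in the later
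developments of this method in \cite{MuWo,Wi2}. For nonlinear mappings it is a
severe restriction: even the metric projection of $\ell_2$ onto its unit ball
is not weakly continuous. Alspach's fixed point free isometry in $L_1[0,1]$
\cite{Al} shows that something has to take its place, and until recently it was
not known whether reflexivity suffices even for a single mapping.

The case of one mapping has now been settled. OpenAI \cite{OAI} proved that a
nonexpansive self-mapping of a bounded closed convex subset of a reflexive space
has a fixed point. An extension to weakly compact convex sets in spaces with the
Radon--Nikod\'{y}m property (RNP) is presented in an expository note of Tanaka,
which we know only through \cite[Section 6]{Bar}, and Barroso \cite{Bar} treated
the spaces isomorphic to $c_0$. Bruck's theorem \cite[Theorem 1]{Br} carries
these results over to commuting families (see \cite{OAI}). They leave open the
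case of noncommutative semigroups, which is the subject of Ryll-Nardzewski's
theorem. Our main result deals with this case.

\begin{thmA}
Let $X$ be a Banach space with the RNP and let $Q\subset X$ be weakly compact
and convex. Every nonexpansive and norm-distal dynamical system $(S,Q)$ has a
fixed point, and $F(S)$ is a nonexpansive retract of $Q$.
\end{thmA}

Thus in reflexive spaces and in separable dual spaces, under any equivalent
norm, weak continuity can be deleted from Theorem \ref{wis}(b) and normal
structure from the Brodski\u{\i}--Mil'man theorem. For distal semigroups we know
of no earlier proof even in Hilbert space. Theorem A is deduced from Theorem
\ref{prox}, which needs no distality: every countable nonexpansive semigroup on
$Q$ has a closed invariant set that it contracts pointwise, in norm, to a single
point.

In Theorem A the RNP is required of the space, whereas in Theorem \ref{wis}(a)
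it is required only of the set. Since all weakly compact convex sets have the
RNP, the next result shows that this change is unavoidable, even for groups.

\begin{thmB}
Every infinite group $G$ acts by surjective isometries, with no common fixed
point, on a weakly compact convex subset of an $L_1$-space. If $G$ is countable,
this space can be taken to be $L_1[0,1]$.
\end{thmB}

For $G=\mathbb Z$ we obtain a bijective counterpart of Alspach's example. Weak
compactness in Theorem A cannot be replaced by weak$^{\ast}$ compactness either
(Example \ref{l1}). So continuity cannot be dropped in the full generality of
Theorem \ref{wis}. When it is kept, the two parts of that theorem have a common
extension. Fragmentability is defined in Section 4.

\begin{thmC}
Let $\sigma\subset\tau$ be Hausdorff locally convex topologies on a vector
space, with $\tau$ given by a family $\mathcal N$ of seminorms. Let $Q$ be
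convex, $\sigma$-compact and $(\sigma,\tau)$-fragmented. If $(S,Q)$ is
$\mathcal N$-nonexpansive and $\tau$-distal and every $s\in S$ is
$\sigma$-continuous, then $S$ has a fixed point in $Q$. If, in addition, the
seminorms in $\mathcal N$ are $\sigma$-lower semicontinuous, then $F(S)$ is an
$\mathcal N$-nonexpansive retract of $Q$.
\end{thmC}

Theorem C bears on the two questions raised in \cite{Wi}. It answers the first
one, on duals of Namioka--Phelps spaces, affirmatively for equicontinuous sets,
which is the setting of the affine result of Glasner and Megrelishvili
\cite{GlMe}. The second one asks for nonlinear versions of
\cite[Theorems 1.5 and 1.6]{GlMe}, where distality and fragmentability are
assumed on a single invariant subset. We show that the literal versions are
false, and that for comparable topologies it suffices to impose these conditions
on every minimal subset.

Section 2 contains the tools, including a short proof of the theorem for one
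mapping, so that our results depend only on published work. Theorem B and the
existence part of Theorem A are proved in Section 3, and the existence part of
Theorem C in Section 4. In Section 5 we construct the retractions and give
applications to $L$-embedded spaces and to left amenable semigroups.

\section{Main tools}

A \textit{slice} of a nonempty bounded set $D\subset X$ is a set of the form
$\{u\in D:\ell(u)>\sup_D\ell-\eta\}$, where $\ell\in X^{\ast}$,
$\norm{\ell}=1$ and $\eta>0$. A Banach space has the RNP iff each of its
nonempty bounded subsets has slices of arbitrarily small diameter (see
\cite{Bou}). For a probability space $(\Omega,P)$ and $Q\subset X$, we write
$L_2(P;Q)$ for the set of functions in the Bochner space $L_2(P;X)$ that take
their values in $Q$ almost everywhere.

\begin{theorem}[Turett--Uhl \cite{TuUh}, Diestel \cite{Di}]\label{boch}
If $X$ has the RNP, then so does $L_2(P;X)$. If $Q$ is a weakly compact convex
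subset of a Banach space $X$, then $L_2(P;Q)$ is weakly compact in $L_2(P;X)$.
\end{theorem}

The second assertion is proved in \cite{Di} for the weak topology of
$L_1(P;X)$. The two norms induce the same topology on the uniformly bounded set
$L_2(P;Q)$. Hence they give it the same closed convex subsets, and therefore the
same weak topology.

We shall need a form of Mazur's lemma in which the lower bound for each index
may depend on all the choices made before. It is a variant of the adaptive
selection lemma of \cite{OAI}. The difference is that here each weight is fixed
before the corresponding index. By a \textit{string} we mean a finite, possibly
empty, sequence $\pi=((t_1,k_1),\dots,(t_p,k_p))$ with $t_j>0$,
$k_j\in\mathbb N$ and $|\pi|:=\sum_jt_j\leq1$. Its initial part of length $j$ is
denoted by $\pi_j$.

\begin{lemma}\label{mazur}
Let $z_k\rightarrow y$ weakly in a Banach space $X$. Suppose that an integer
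$\kappa(\pi,t)$ is given for every string $\pi$ and every $0<t\leq1-|\pi|$. Then
for each $\varepsilon>0$ there is a string $\pi$ with $|\pi|=1$ such that
$k_j\geq\kappa(\pi_{j-1},t_j)$ for all $j$ and
$\Vert\sum_jt_jz_{k_j}-y\Vert\leq\varepsilon$.
\end{lemma}

\begin{proof}
By the Davis--Figiel--Johnson--Pe\l czy\'{n}ski theorem \cite{DFJP}, every
weakly compact subset of $X$ is contained in the image of the unit ball of a
reflexive space $Y$ under an injective bounded operator $J:Y\rightarrow X$. So
we can write $z_k-y=Jv_k$ with $(v_k)$ bounded in $Y$. All weak cluster points
of $(v_k)$ lie in $\ker J$, whence $v_k\rightarrow0$ weakly. We may assume that
$Y$ is separable. Then $Y^{\ast}$ is separable, and so $Y$ has an equivalent
Fr\'{e}chet differentiable norm $|\cdot|$ (see \cite[Chapter II]{DGZ}), which we
scale so that $\norm{Jw}\leq|w|$. The function $N(w)=|w|^2$ is convex and
everywhere Fr\'{e}chet differentiable, hence of class $C^1$.

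Put $\delta=\varepsilon^2/2$. For $w\in Y$ let $\rho(w)$ be the largest number
in $[0,1]$ such that
\[
N(w+tv_k)\leq N(w)+tN'(w)v_k+\delta t
\quad\text{for all }k\text{ and }0\leq t\leq\rho(w).
\]
By the continuity of $N'$ and the mean value theorem, every point of $Y$ has a
neighbourhood on which $\rho$ is bounded away from $0$.

Start with the empty string and $w_0=0$. If $|\pi_{j-1}|<1$, put
\[
t_j=\min\{\rho(w_{j-1}),1-|\pi_{j-1}|\},
\]
choose $k_j\geq\kappa(\pi_{j-1},t_j)$ with $N'(w_{j-1})v_{k_j}\leq\delta$, and
set $w_j=w_{j-1}+t_jv_{k_j}$. By induction, $N(w_j)\leq2\delta|\pi_j|$. If the
construction never stopped, then $\sum_jt_j\leq1$ would make $(w_j)$ norm
convergent while $\rho(w_{j-1})=t_j\rightarrow0$, which is impossible. Hence
$|\pi_p|=1$ for some $p$, and then
$\Vert\sum_jt_jz_{k_j}-y\Vert=\norm{Jw_p}\leq\sqrt{2\delta}=\varepsilon$.
\end{proof}

The next theorem is not new. As explained in the introduction, it is due to
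OpenAI \cite{OAI} for reflexive spaces and appears in Tanaka's note in general.
The proof below uses two devices of \cite{OAI}, namely adaptive averaging of
approximate fixed points and a telescoping sum obtained by replacing the terms
of an average one at a time. A single convex function takes the place of the
infinite tree constructed there.

\begin{theorem}\label{single}
A nonexpansive self-mapping $T$ of a nonempty weakly compact convex subset of a
Banach space $X$ with the RNP has a fixed point.
\end{theorem}

\begin{proof}
Let $K$ be a minimal nonempty weakly compact convex $T$-invariant set. Suppose
that $K$ is not a singleton, and scale the norm so that $\diam K=1$. Choose
$z_k\in K$ with $\norm{Tz_k-z_k}\rightarrow0$. Passing to a subsequence, we may
assume that $z_k\rightarrow y\in K$ weakly. The Goebel--Karlovitz lemma (see
\cite{GoKi}) states that
\begin{equation}\label{GK}
\lim_k\norm{z_k-x}=1\quad\text{for every }x\in K.
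\end{equation}

An \textit{admissible family} $\Phi$ consists of a weight $\lambda\in(0,1]$ and
a sequence of $\lambda$-Lipschitz mappings $\Phi_n:K\rightarrow K$ such that
\begin{equation}\label{adm}
\limsup_k\,\sup_n\norm{\Phi_nz_k-z_k}\leq1-\lambda.
\end{equation}
The identity mappings form an admissible family of weight $1$. If $\Phi$ is
admissible, then so is $\Phi T=(\Phi_n\circ T)$, with the same weight. Moreover,
for $t\in(0,1]$ and any points $c_n\in K$, the mappings
$x\mapsto\Phi_n(tx+(1-t)c_n)$ form an admissible family of weight $t\lambda$,
because
\[
\norm{\Phi_n(tz_k+(1-t)c_n)-z_k}\leq\lambda(1-t)+\norm{\Phi_nz_k-z_k}.
\]

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define
\[
u(\Phi,x)=\lambda^{-1}\,w\text{-}\lim_{n\rightarrow\mathcal U}
(\Phi_nx-\Phi_nz_n),\qquad x\in K.
\]
Then $\norm{u(\Phi,x)}\leq1$, the mapping $u(\Phi,\cdot)$ is nonexpansive, and
$\norm{Tz_n-z_n}\rightarrow0$ gives
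\begin{equation}\label{uT}
u(\Phi,Tx)=u(\Phi T,x).
\end{equation}
Let $x=\sum_{j=1}^pt_jx_j$ be a convex combination of points of $K$ with all
$t_j>0$, and put
\begin{equation}\label{Phij}
\Phi^j_nv=\Phi_n\Big(\sum_{i<j}t_ix_i+t_jv+\Big(1-\sum_{i\leq j}t_i\Big)z_n\Big),
\qquad v\in K.
\end{equation}
The family $\Phi^j$ is admissible of weight $t_j\lambda$. Since
$\Phi^1_nz_n=\Phi_nz_n$, $\Phi^j_nx_j=\Phi^{j+1}_nz_n$ and
$\Phi^p_nx_p=\Phi_nx$, we have
\begin{equation}\label{tele}
u(\Phi,x)=\sum_{j=1}^pt_j\,u(\Phi^j,x_j).
\end{equation}
Finally, let
$\overline\Phi x=w\text{-}\lim_{n\rightarrow\mathcal U}\Phi_nx\in K$. By the
weak lower semicontinuity of the norm,
\begin{align*}
\lambda\norm{u(\Phi,z_k)-u(\Phi,x)}&=\norm{\overline\Phi z_k-\overline\Phi x}\\
&\geq\norm{z_k-\overline\Phi x}-\sup_n\norm{\Phi_nz_k-z_k},
\end{align*}
so (\ref{GK}) and (\ref{adm}) yield
\begin{equation}\label{sep}
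\liminf_k\norm{u(\Phi,z_k)-u(\Phi,x)}\geq1\quad\text{for every }x\in K.
\end{equation}

Let $D$ be the set of all vectors $u(\Phi,x)$. By the RNP, it has a slice
$W=\{u\in D:\ell(u)>\alpha-\eta\}$ of diameter less than $1/2$, where
$\norm{\ell}=1$ and $\alpha=\sup_D\ell$. The function
\[
\varphi(x)=\sup_\Phi\ell(u(\Phi,x))
\]
is $1$-Lipschitz on $K$. It is convex by (\ref{tele}), and
$\varphi\circ T\leq\varphi$ by (\ref{uT}). Its sublevel sets are therefore
closed, convex and $T$-invariant. By minimality $\varphi$ is constant, and its
value must be $\alpha$. Choose $\Phi$ with $\ell(u(\Phi,y))>\alpha-\eta/2$.

For every admissible $\Psi$ we have $u(\Psi,z_k)\notin W$ for all large $k$.
Indeed, if $u(\Psi,x)\in W$ for some $x$, this follows from (\ref{sep}), and
otherwise it is trivial. Note also that the family $\Phi^j$ in (\ref{Phij})
depends only on $\Phi$, on $t_1,\dots,t_j$ and on $x_1,\dots,x_{j-1}$. Hence
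Lemma \ref{mazur} provides a convex combination $x=\sum_jt_jz_{k_j}$ such that
$\norm{x-y}\leq\eta/2$ and $u(\Phi^j,z_{k_j})\notin W$ for every $j$. Now
(\ref{tele}) gives
\[
\ell(u(\Phi,y))\leq\ell(u(\Phi,x))+\eta/2\leq\alpha-\eta/2,
\]
contrary to the choice of $\Phi$.
\end{proof}

Without weak continuity, fixed point sets need not be weakly closed, and the
usual compactness reduction to countable semigroups is not available. Our last
tool replaces it. The argument adapts Bruck's use of convex semigroups for
uncountable families in \cite{Br}. Call a family $\mathcal A$ of countable
subsemigroups of $S$ \textit{rich} if it is closed under unions of increasing
sequences and every countable subset of $S$ is contained in one of its members.

\begin{lemma}\label{count}
Let $(S,Q)$ be a nonexpansive system on a weakly compact convex subset of a
Banach space, and let $\mathcal A$ be a rich family. Suppose that each
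$A\in\mathcal A$ has a fixed point in every nonempty closed convex $A$-invariant
subset of $Q$. Then $S$ has a fixed point in $Q$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is a minimal nonempty closed convex $S$-invariant set,
and we show that it is a singleton. For $A\subset S$, let $\Sigma_A$ be the set
of self-mappings of $Q$ obtained from the identity and the elements of $A$ by
finitely many compositions and convex combinations. These mappings are
nonexpansive and fix every point of $F(A)$. For $a\in Q$ the set $\Sigma_Sa$ is
convex and $S$-invariant, hence norm dense in $Q$. So for any $a,b\in Q$ there
is a countable $A\subset S$ with $b\in\overline{\Sigma_Aa}$.

Take $x,x'\in Q$, let $E_0$ be the segment joining them, and pick any
$A_0\in\mathcal A$. Given $A_n\in\mathcal A$ and a separable closed convex set
$E_n\subset Q$, choose a countable dense set $D_n\subset E_n$ and a member
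$A_{n+1}\supset A_n$ of $\mathcal A$ such that
\begin{equation}\label{reach}
b\in\overline{\Sigma_{A_{n+1}}a}\quad\text{for all }a,b\in D_n.
\end{equation}
Let $E_{n+1}$ be the smallest closed convex $A_{n+1}$-invariant set containing
$E_n$. It is separable, since $A_{n+1}$ is countable.

The set $E=\overline{\bigcup_nE_n}$ is convex and invariant under
$A=\bigcup_nA_n\in\mathcal A$, so it contains a point $z\in F(A)$. By
(\ref{reach}), $\norm{b-z}\leq\norm{a-z}$ for all $a,b\in D_n$. Thus the
distance to $z$ is constant on each $E_n$, and hence on $E$. As $z\in E$, the
constant is $0$. Therefore $x=z=x'$.
\end{proof}

\section{Distal systems in spaces with the Radon--Nikod\'{y}m property}

The idea is to encode a countable semigroup in a single nonexpansive mapping,
which acts on $Q$-valued functions of a random sequence of elements of $S$.
Random products go back to Ryll-Nardzewski's original approach \cite{Ry0}, and
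the linear version of this mapping is familiar from random ergodic theorems (see
\cite{BeSc}). A fixed point of it gives a boundary of the random walk in the
sense of Furstenberg \cite{Fu}, realized in $Q$ with its norm topology. We write
$s\mu$ for the image of a measure $\mu$ under $s$.

\begin{theorem}\label{prox}
Let $Q$ be a weakly compact convex subset of a Banach space $X$ with the RNP.
Let $(S,Q)$ be a nonexpansive system with $S$ countable, and let $m$ be a
probability measure on $S$ with $m(s)>0$ for all $s$. Then there is a Borel
probability measure $\mu$ on $(Q,\mathrm{norm})$, concentrated on its separable
support $M$, such that
\begin{enumerate}[(i)]
\item $\mu=\sum_{s}m(s)\,s\mu$, and $s(M)\subset M$ for all $s\in S$;
\item there are $z\in M$ and a sequence $(s_j)$ in $S$ with
$\norm{s_jx-z}\rightarrow0$ for every $x\in M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega=S^{\mathbb N}$ and $P=m^{\otimes\mathbb N}$, and let
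$\theta(\omega_1,\omega_2,\dots)=(\omega_2,\omega_3,\dots)$ be the shift. Define
\[
T:L_2(P;Q)\rightarrow L_2(P;Q),\qquad (Tf)(\omega)=\omega_1f(\theta\omega).
\]
The function $Tf$ is strongly measurable because $S$ is countable and acts by
norm continuous mappings. Since $\theta$ preserves $P$,
\[
\int\norm{Tf-Tg}^2dP\leq\int\norm{f\circ\theta-g\circ\theta}^2dP
=\int\norm{f-g}^2dP.
\]
By Theorems \ref{boch} and \ref{single}, $T$ has a fixed point $f$. Writing
$w_n(\omega)=\omega_1\omega_2\cdots\omega_n$, we get
\begin{equation}\label{cocycle}
f(\omega)=w_n(\omega)f(\theta^n\omega)\quad\text{a.e., for every }n\geq1.
\end{equation}

Let $\mu$ be the distribution of $f$. As $f$ is essentially separably valued,
the norm support $M$ of $\mu$ is separable and $\mu(M)=1$. The function
$f\circ\theta^n$ has distribution $\mu$ and is independent of
$(\omega_1,\dots,\omega_n)$. Hence (\ref{cocycle}) with $n=1$ shows that
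$\mu=\sum_sm(s)\,s\mu$. If $x\in M$, $s\in S$ and $r>0$, then nonexpansivity
gives
\[
\mu(B(sx,r))\geq m(s)\,\mu(B(x,r))>0,
\]
so $sx\in M$. This proves (i).

Let $f_n$ be the conditional expectation of $f$ given
$\omega_1,\dots,\omega_n$. Then $f_n\rightarrow f$ in $L_1(P;X)$. By
independence and (\ref{cocycle}),
\begin{align*}
\int_\Omega\int_Q\norm{w_n(\omega)y-f_n(\omega)}d\mu(y)\,dP(\omega)
&=\int_\Omega\norm{w_n(\omega)f(\theta^n\omega)-f_n(\omega)}dP(\omega)\\
&=\int_\Omega\norm{f-f_n}dP.
\end{align*}
It follows that the functions
$\omega\mapsto\int_Q\norm{w_n(\omega)y-f(\omega)}d\mu(y)$ tend to $0$ in
$L_1(P)$, and hence almost everywhere along a subsequence $(n_j)$. Fix a point
$\omega$ at which this convergence holds and $f(\omega)\in M$. Put
$s_j=w_{n_j}(\omega)$ and $z=f(\omega)$. Let $x\in M$ and $r>0$. Averaging the
inequality $\norm{s_jx-z}\leq r+\norm{s_jy-z}$ over $y\in B(x,r)$, we obtain
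\[
\norm{s_jx-z}\leq r+\frac{1}{\mu(B(x,r))}\int_Q\norm{s_jy-z}d\mu(y).
\]
Thus $\limsup_j\norm{s_jx-z}\leq r$ for every $r>0$, which is (ii).
\end{proof}

We can now prove the existence part of Theorem A.

\begin{theorem}\label{main}
If $Q$ is a weakly compact convex subset of a Banach space with the RNP, then
every nonexpansive and norm-distal system $(S,Q)$ has a fixed point.
\end{theorem}

\begin{proof}
Let $A$ be a countable subsemigroup of $S$ and let $C\subset Q$ be nonempty,
closed, convex and $A$-invariant. Apply Theorem \ref{prox} to $(A,C)$. By (ii),
$\norm{s_jx-s_jy}\rightarrow0$ for all $x,y\in M$, so distality forces $M$ to be
a singleton. By (i), its only point is fixed by $A$. It remains to apply Lemma
\ref{count} to the family of all countable subsemigroups of $S$.
\end{proof}

The RNP was used only to find a fixed point of $T$. When $X$ is uniformly
convex, so is $L_2(P;X)$, and the Browder--G\"{o}hde--Kirk theorem can be used
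in place of Theorem \ref{single}. We record two special cases of Theorem
\ref{main}.

\begin{corollary}
Every nonexpansive and norm-distal system on a bounded closed convex subset of
a reflexive Banach space has a fixed point.
\end{corollary}

\begin{corollary}
Let $Q$ be a nonempty weakly compact convex subset of a Banach space with the
RNP. Then some point of $Q$ is fixed by every isometry of $Q$ into $Q$. The
surjective isometries of $Q$ have a common fixed point in the Chebyshev center
of $Q$.
\end{corollary}

\begin{proof}
The isometries of $Q$ into $Q$ form a nonexpansive distal semigroup. The
Chebyshev center, that is, the set on which
$x\mapsto\sup_{y\in Q}\norm{x-y}$ attains its minimum over $Q$, is nonempty,
weakly compact, convex and invariant under the surjective isometries.
\end{proof}

We turn to the sharpness of these results. As in Alspach's example, the
isometries will come from measure preserving transformations acting on
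subgraphs of functions. To make them invertible we use monotone sets, which are
subgraphs in every coordinate direction. In two variables, this is the
observation that $h\mapsto h^{-1}$ is a nonaffine $L_1$-isometry of the set of
increasing homeomorphisms of $[0,1]$ (cf.\ Mori and Ozawa \cite{MoOz}).

\begin{proof}[Proof of Theorem B]
Let $\nu$ be the product of Lebesgue measures on $[0,1]^G$, and order $[0,1]^G$
coordinatewise. Call a set $A$ a \textit{lower cylinder} if it is defined by a
Borel condition on finitely many coordinates and $x\leq y\in A$ implies
$x\in A$. Let $\mathcal D$ be the closure of the family of lower cylinders in
the measure algebra of $\nu$, which is a complete metric space under the
distance $\nu(A\triangle B)$.

Write $x=(x_e,x')$, where $e$ is the unit of $G$ and
$x'\in\Omega'=[0,1]^{G\setminus\{e\}}$. Let $H_0$ be the set of Borel functions
$h:\Omega'\rightarrow[0,1]$ that depend on finitely many coordinates and are
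nonincreasing in each of them, and let $H$ be its closure in $L_1(\Omega')$. The
set $H$ is closed, convex and uniformly integrable, hence weakly compact.

For $h\in H_0$ the set $A_h=\{x:x_e<h(x')\}$ is a lower cylinder, and by
Fubini's theorem
\[
\nu(A_h)=\int h,\qquad \nu(A_h\triangle A_{h'})=\norm{h-h'}_1.
\]
Conversely, let $A$ be a lower cylinder. Each section $\{t:(t,x')\in A\}$ is an
initial interval of $[0,1]$. Its length $h(x')$ defines a function $h\in H_0$,
and $A=A_h$ up to a null set. By completeness, $h\mapsto A_h$ extends to an
isometry of $H$ onto $\mathcal D$. This isometry maps the nonempty weakly
compact convex set
\[
Q=\Big\{h\in H:\int h=\tfrac12\Big\}
\]
onto $\mathcal D_{1/2}=\{A\in\mathcal D:\nu(A)=\frac12\}$.

The Bernoulli shift $(gx)_t=x_{g^{-1}t}$ preserves $\nu$ and permutes the lower
cylinders. So $G$ acts by surjective isometries on $\mathcal D_{1/2}$, and hence
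on $Q$. A fixed point would be a set of measure $1/2$ that is invariant, up to
null sets, under every $g\in G$. There is no such set, because the Bernoulli
shift of an infinite group is ergodic. If $G$ is countable, then $\Omega'$ is a
standard nonatomic probability space, and $L_1(\Omega')$ is linearly isometric
to $L_1[0,1]$.
\end{proof}

The following standard example shows that weak$^{\ast}$ continuity cannot be
omitted from Theorem \ref{wis}(a), even if the whole space has the RNP.

\begin{example}\label{l1}
Give $\mathbb Z$ the compact topology in which all points $n\neq0$ are isolated
and $n\rightarrow0$ as $|n|\rightarrow\infty$. The dual of the corresponding
space of continuous functions is $\ell_1(\mathbb Z)$, and the probability
vectors form a weak$^{\ast}$ compact convex set in it. The bilateral shift is a
surjective affine isometry of this set and has no fixed point there.
\end{example}

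\section{Fragmented sets in locally convex spaces}

Throughout this section $\sigma\subset\tau$ are Hausdorff locally convex
topologies on a vector space $X$, and $\tau$ is given by a family $\mathcal N$
of seminorms. A set $K\subset X$ is \textit{$(\sigma,\tau)$-fragmented} if, for
every nonempty $A\subset K$ and every $\tau$-neighbourhood $V$ of $0$, some
nonempty relatively $\sigma$-open set $U\subset A$ satisfies $U-U\subset V$. A
\textit{minimal set} is a minimal nonempty $\sigma$-compact invariant set.

We use two known facts about a semigroup of $\sigma$-continuous self-mappings
of a $\sigma$-compact set $K$. First, if $K$ is minimal and
$(\sigma,\tau)$-fragmented and the action is $\tau$-distal, then it is
$\sigma$-distal \cite[Lemma 1.2]{GlMe}. Secondly, if the action is
$\sigma$-distal, then its enveloping semigroup is a group of bijections of $K$
(Ellis \cite{El}; see also \cite{Na}). In that case every element of the
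semigroup is a homeomorphism of $K$ and every orbit closure is minimal. These
facts give total boundedness directly, without the invariant measure and the
separability used in \cite{Wi}.

\begin{lemma}\label{tb}
Let $(S,K)$ be an $\mathcal N$-nonexpansive and $\tau$-distal system of
$\sigma$-continuous mappings, where $K$ is minimal and
$(\sigma,\tau)$-fragmented. Then $s(K)=K$ for every $s\in S$, and $K$ is
$\tau$-totally bounded.
\end{lemma}

\begin{proof}
All topological terms in this proof refer to $\sigma$. By the facts above,
$(S,K)$ is $\sigma$-distal and $S$ acts by homeomorphisms of $K$.

We claim that if $F\subset K$ is closed, $s\in S$ and $s^{-1}(F)\subset F$, then
$s(F)\subset F$. Let $x\in F$ and let $O$ be the closure of
$\{s^nx:n\geq0\}$. The semigroup generated by $s$ is $\sigma$-distal, so $O$ is
minimal for $s$. In particular $s(O)=O$, and so $s^{-1}(O)=O$. The cluster
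points of the sequence $(s^{-n}x)$ form a nonempty closed $s$-invariant subset
of $O\cap F$. By minimality this subset is $O$. Hence $sx\in O\subset F$, as
claimed.

Let $p$ be the maximum of finitely many members of $\mathcal N$ and let
$\varepsilon>0$. Choose a nonempty open set $U\subset K$ of $p$-diameter at most
$\varepsilon$, and put $F=K\setminus\bigcup_{s\in S}s(U)$. Then $F$ is a proper
closed subset of $K$ and $s^{-1}(F)\subset F$ for all $s\in S$. By the claim,
$F$ is $S$-invariant, and therefore empty. Thus finitely many of the open sets
$s(U)$ cover $K$, and each of them has $p$-diameter at most $\varepsilon$.
\end{proof}

The next theorem contains the existence part of Theorem C. As in \cite{Wi}, we
finish with DeMarr's argument \cite{De}. Since the balls of our seminorms need
not be $\sigma$-closed, we apply it to a regularized distance.

\begin{theorem}\label{frag}
Let $Q\subset X$ be convex and $\sigma$-compact, and let $(S,Q)$ be an
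$\mathcal N$-nonexpansive system of $\sigma$-continuous mappings. Suppose that
every minimal set $K\subset Q$ is $(\sigma,\tau)$-fragmented and that $S$ is
$\tau$-distal on each such $K$. Then $S$ has a fixed point in $Q$.
\end{theorem}

\begin{proof}
We may assume that $\mathcal N$ is closed under finite maxima and that $Q$ has
no proper nonempty $\sigma$-compact convex invariant subset. Let $K\subset Q$ be
a minimal set, and suppose that it has more than one point. Choose a
$\sigma$-continuous linear functional $\ell$ that is not constant on $K$. Since
$\sigma\subset\tau$, after scaling we have $|\ell|\leq p$ for some
$p\in\mathcal N$.

Let $d$ be the largest $(\sigma\times\sigma)$-lower semicontinuous function on
$Q\times Q$ such that $d(x,y)\leq p(x-y)$. Its epigraph is the closure of a
convex set, so $d$ is convex. The functions $|\ell(x-y)|$ and $d(sx,sy)$ are
lower semicontinuous and do not exceed $p(x-y)$. Hence
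\begin{equation}\label{reg}
|\ell(x-y)|\leq d(x,y),\qquad d(sx,sy)\leq d(x,y)
\end{equation}
for all $x,y\in Q$ and $s\in S$.

By (\ref{reg}) and Lemma \ref{tb}, the number $r=\sup_{K\times K}d$ is positive
and finite, and there are $x_1,\dots,x_n\in K$ such that
$\min_ip(x_i-y)\leq r/2$ for every $y\in K$. Their mean $c$ satisfies
\[
d(c,y)\leq\frac1n\sum_{i=1}^nd(x_i,y)\leq r-\frac{r}{2n}=:r_0,\qquad y\in K.
\]
Thus $C=\{x\in Q:\sup_{y\in K}d(x,y)\leq r_0\}$ is nonempty, convex and
$\sigma$-compact. It is invariant by (\ref{reg}), because $s(K)=K$ for every
$s\in S$. Consequently $C=Q\supset K$, which gives $r\leq r_0$, a contradiction.
So $K$ is a singleton, and its point is fixed by $S$.
\end{proof}

Weak$^{\ast}$ compact convex sets with the RNP are
(weak$^{\ast}$, norm)-fragmented \cite[Theorem 4.2.13]{Bou}, and weakly compact
sets in a locally convex space $(X,\tau)$ are (weak, $\tau$)-fragmented
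\cite[Lemma 1.1]{GlMe}. Hence both parts of Theorem \ref{wis} are special cases
of Theorem C.

A locally convex space $V$ is a \textit{Namioka--Phelps space} if all
equicontinuous subsets of $V^{\ast}$ are (weak$^{\ast}$, $\beta$)-fragmented,
where $\beta$ is the strong topology of $V^{\ast}$. We obtain the following
nonlinear form of \cite[Corollary 1.11]{GlMe}, in answer to
\cite[Question 1]{Wi}. The assumption of equicontinuity is also present in the
affine result, and it holds automatically when $V$ is barrelled.

\begin{corollary}
Let $V$ be a Namioka--Phelps space, let $\mathcal N$ be any family of seminorms
defining $\beta$, and let $Q\subset V^{\ast}$ be equicontinuous, weak$^{\ast}$
compact and convex. Then every $\mathcal N$-nonexpansive and $\beta$-distal
system of weak$^{\ast}$ continuous self-mappings of $Q$ has a fixed point.
\end{corollary}

In the affine Theorems 1.5 and 1.6 of \cite{GlMe}, one fragmented distal
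subsystem is enough to produce a fixed point. Question 2 of \cite{Wi} asks for
nonlinear counterparts of these results. Theorem \ref{frag} is one, and the next
example shows that ``every minimal set'' in it cannot be replaced by ``some
minimal set'', even in the plane.

\begin{example}
Let $Q=[-1,1]^2$ with the maximum norm, and let $S$ be generated by the
nonexpansive mappings
\[
s_{\pm}(a,b)=\big(-a,\pm(1-|a|)\big).
\]
Both of them interchange the points $(1,0)$ and $(-1,0)$, so these two points
form a minimal set on which $S$ acts isometrically. However, the only fixed
point of $s_+$ is $(0,1)$, and the only fixed point of $s_-$ is $(0,-1)$.
\end{example}

\section{Applications}

We first complete the proofs of Theorems A and C. As in \cite[Section 5]{Wi},
we use the following consequence of \cite[Theorem 3]{Br}. Let $\Sigma$ be a
semigroup of self-mappings of a compact Hausdorff space, compact in the topology
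of pointwise convergence. If every nonempty closed $\Sigma$-invariant set meets
$F(\Sigma)$, then $\Sigma$ contains a retraction onto $F(\Sigma)$.

\begin{proof}[Proof of the retraction statements in Theorems A and C]
In the case of Theorem A, let $\sigma$ be the weak topology and let $\mathcal N$
consist of the norm. Let $\Sigma$ be the convex semigroup of all
$\mathcal N$-nonexpansive self-mappings of $Q$ that fix $F(S)$ pointwise. It
contains the mappings given by $S$, so $F(\Sigma)=F(S)$. Since the seminorms are
$\sigma$-lower semicontinuous, $\Sigma$ is closed in the compact space
$(Q,\sigma)^Q$. For each $x\in Q$ the set $\Sigma x$ is therefore
$\sigma$-compact, convex and $S$-invariant. It meets $F(S)$ by Theorem
\ref{main} or Theorem \ref{frag}, respectively. Hence so does every nonempty
$\Sigma$-invariant set, and Bruck's theorem applies.
\end{proof}

A Banach space $X$ is \textit{$L$-embedded} if it is an $\ell_1$-summand of
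$X^{\ast\ast}$. Wi\'{s}nicki \cite[Theorem C]{Wi} extended the
Bader--Gelander--Monod theorem \cite{BGM} to weakly continuous nonexpansive
distal systems on such spaces. Weak continuity is unnecessary if the space also
has the RNP. This is the case for $\ell_1$, the Hardy space $H_1$, the trace
class and all reflexive spaces.

\begin{corollary}
Let $X$ be an $L$-embedded Banach space with the RNP and let $(S,X)$ be
nonexpansive and norm-distal. If $A\subset X$ is nonempty and bounded and
$s(A)=A$ for every $s\in S$, then some fixed point of $S$ minimizes the function
$r(x)=\sup_{a\in A}\norm{x-a}$ on $X$.
\end{corollary}

\begin{proof}
In an $L$-embedded space the minimizers of $r$ form a nonempty weakly compact
convex set (see the proof of \cite[Theorem A]{BGM}). This set is $S$-invariant,
since $r(sx)\leq r(x)$. Now apply Theorem \ref{main}.
\end{proof}

Theorem \ref{prox} also applies to systems that are not distal. The next result
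extends the theorem on commuting families in \cite{OAI} to left amenable
semigroups, that is, to discrete semigroups $S$ for which $\ell_\infty(S)$ has a
left invariant mean. For weakly continuous actions see \cite{Wi2} and the
references given there.

\begin{theorem}\label{amen}
Let $Q$ be a weakly compact convex subset of a Banach space with the RNP. If $S$
is left amenable, then every nonexpansive system $(S,Q)$ has a fixed point, and
$F(S)$ is a nonexpansive retract of $Q$.
\end{theorem}

\begin{proof}
By Day's theorem \cite{Da}, $S$ is left amenable iff for every finite
$F\subset S$ and $\varepsilon>0$ there is a finitely supported probability
measure $\alpha$ on $S$ with $\norm{s\alpha-\alpha}_1<\varepsilon$ for all
$s\in F$. Here $s\alpha$ is the image of $\alpha$ under $t\mapsto st$. This
condition passes to increasing unions. Also, by repeatedly adjoining the
supports of such measures, we can enlarge any countable set to a countable
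subsemigroup that satisfies it. So the countable left amenable subsemigroups
form a rich family. By Lemma \ref{count}, it is enough to find a fixed point
when $S=\{a_1,a_2,\dots\}$ is countable.

We first construct a probability measure $m$ of full support such that every
bounded function $h$ on $S$ satisfying
\begin{equation}\label{harm}
h(s)=\sum_tm(t)h(st),\qquad s\in S,
\end{equation}
is constant. The construction is that of Kaimanovich and Vershik \cite{KaVe}
for groups (see also Rosenblatt \cite{Ro}). Choose increasing positive integers
$n_k$ with $(1-2^{1-k})^{n_k}\leq1/k$. Given $\alpha_1,\dots,\alpha_{k-1}$, let
$F_k$ be the finite set of products of at most $n_k+1$ elements of
\[
\{a_1,\dots,a_k\}\cup\bigcup_{i<k}\supp\alpha_i.
\]
Take a finitely supported probability measure $\alpha_k$ with
$\norm{s\alpha_k-\alpha_k}_1<1/k$ for all $s\in F_k$. After a small perturbation
we may assume that $\alpha_k(a_k)>0$. Put $m=\sum_k2^{-k}\alpha_k$.

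Let $h$ satisfy (\ref{harm}) and $|h|\leq1$. Fix $k\geq2$ and write
$m=(1-q)\xi+q\gamma$, where $q=2^{1-k}$ and $\xi,\gamma$ are the normalized sums
of the terms $2^{-i}\alpha_i$ with $i<k$ and $i\geq k$, respectively. Iterating
(\ref{harm}) gives
\[
h(s)=\sum_{j\geq0}q(1-q)^j\iint h(sv_1\cdots v_jt)\,d\gamma(t)\,
d\xi^{\otimes j}(v_1,\dots,v_j).
\]
Let $s\in\{a_1,\dots,a_k\}$. If $j\leq n_k$ and $v_1,\dots,v_j\in\supp\xi$, then
$sv_1\cdots v_j\in F_i$ for all $i\geq k$, so the inner integral differs from
$\int h\,d\gamma$ by at most $1/k$. The terms with $j>n_k$ have total weight at
most $1/k$. Hence $|h(s)-\int h\,d\gamma|\leq3/k$. Thus the oscillation of $h$
on $\{a_1,\dots,a_k\}$ is at most $6/k$, and $h$ is constant.

Now take $\mu$, $M$, $z$ and $(s_j)$ from Theorem \ref{prox} for this $m$, and
put
\[
h(s)=\int_M\norm{sx-z}d\mu(x).
\]
By part (i) of that theorem, $h$ satisfies (\ref{harm}), so it is constant. By
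part (ii) and dominated convergence, $h(s_j)\rightarrow0$. Hence $h=0$, which
means that $sx=z$ for all $s\in S$ and $x\in M$. Since $z\in M$, it is a fixed
point of $S$. The retraction is obtained exactly as at the beginning of this
section.
\end{proof}

Groups and left amenable semigroups are both \textit{left reversible}, that is,
any two of their right ideals intersect. Theorems A and \ref{amen} therefore
suggest the following problem, which our arguments do not settle.

\begin{quest}
Does every left reversible semigroup of nonexpansive self-mappings of a weakly
compact convex set in a Banach space with the RNP have a common fixed point?
\end{quest}

\begin{thebibliography}{99}

\bibitem{Al} D. E. Alspach, \textit{A fixed point free nonexpansive map}, Proc.
Amer. Math. Soc. 82 (1981), 423--424.

\bibitem{BGM} U. Bader, T. Gelander, N. Monod, \textit{A fixed point theorem for
$L^1$ spaces}, Invent. Math. 189 (2012), 143--148.

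\bibitem{Bar} C. S. Barroso, \textit{Every Banach space isomorphic to $c_0$ has
the weak fixed point property}, arXiv:2612.09234.

\bibitem{BeSc} A. Beck, J. T. Schwartz, \textit{A vector-valued random ergodic
theorem}, Proc. Amer. Math. Soc. 8 (1957), 1049--1059.

\bibitem{Bou} R. D. Bourgin, \textit{Geometric Aspects of Convex Sets with the
Radon--Nikod\'{y}m Property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem{BrMi} M. S. Brodski\u{\i}, D. P. Mil'man, \textit{On the center of a
convex set}, Dokl. Akad. Nauk SSSR 59 (1948), 837--840.

\bibitem{Br} R. E. Bruck, \textit{A common fixed point theorem for a commuting
family of nonexpansive mappings}, Pacific J. Math. 53 (1974), 59--71.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson, A. Pe\l czy\'{n}ski,
\textit{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974),
311--327.

\bibitem{Da} M. M. Day, \textit{Amenable semigroups}, Illinois J. Math. 1
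(1957), 509--544.

\bibitem{De} R. DeMarr, \textit{Common fixed points for commuting contraction
mappings}, Pacific J. Math. 13 (1963), 1139--1141.

\bibitem{DGZ} R. Deville, G. Godefroy, V. Zizler, \textit{Smoothness and
Renormings in Banach Spaces}, Longman, 1993.

\bibitem{Di} J. Diestel, \textit{Remarks on weak compactness in $L_1(\mu,X)$},
Glasgow Math. J. 18 (1977), 87--91.

\bibitem{El} R. Ellis, \textit{Distal transformation groups}, Pacific J. Math. 8
(1958), 401--405.

\bibitem{Fu} H. Furstenberg, \textit{Boundary theory and stochastic processes on
homogeneous spaces}, in: Proc. Sympos. Pure Math. 26, Amer. Math. Soc., 1973,
193--229.

\bibitem{GlMe} E. Glasner, M. Megrelishvili, \textit{On fixed point theorems and
nonsensitivity}, Israel J. Math. 190 (2012), 289--305; arXiv:1007.5303.

\bibitem{GoKi} K. Goebel, W. A. Kirk, \textit{Topics in Metric Fixed Point
Theory}, Cambridge Univ. Press, 1990.

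\bibitem{KaVe} V. A. Kaimanovich, A. M. Vershik, \textit{Random walks on
discrete groups: boundary and entropy}, Ann. Probab. 11 (1983), 457--490.

\bibitem{LLPV} T.-C. Lim, P.-K. Lin, C. Petalas, T. Vidalis, \textit{Fixed
points of isometries on weakly compact convex sets}, J. Math. Anal. Appl. 282
(2003), 1--7.

\bibitem{MoOz} M. Mori, N. Ozawa, \textit{Mankiewicz's theorem and the
Mazur--Ulam property for $C^{\ast}$-algebras}, Studia Math. 250 (2020),
265--281.

\bibitem{MuWo} B. N. Muoi, N.-C. Wong, \textit{Fixed point theorems of various
nonexpansive actions of semitopological semigroups on weakly/weak$^{\ast}$
compact convex sets}, arXiv:2006.15393.

\bibitem{Na} I. Namioka, \textit{Right topological groups, distal flows, and a
fixed-point theorem}, Math. Systems Theory 6 (1972), 193--209.

\bibitem{OAI} OpenAI, \textit{Fixed points of nonexpansive maps in reflexive
Banach spaces}, preprint, September 2026, \texttt{github.com/openai/math}.

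\bibitem{Ro} J. Rosenblatt, \textit{Ergodic and mixing random walks on locally
compact groups}, Math. Ann. 257 (1981), 31--42.

\bibitem{Ry0} C. Ryll-Nardzewski, \textit{Generalized random ergodic theorems
and weakly almost periodic functions}, Bull. Acad. Polon. Sci. S\'{e}r. Sci.
Math. Astronom. Phys. 10 (1962), 271--275.

\bibitem{Ry} C. Ryll-Nardzewski, \textit{On fixed points of semigroups of
endomorphisms of linear spaces}, in: Proc. Fifth Berkeley Sympos. Math. Statist.
Probab., Vol. II, Part 1, Univ. California Press, 1967, 55--61.

\bibitem{TuUh} B. Turett, J. J. Uhl, Jr., \textit{$L_p(\mu,X)$ $(1<p<\infty)$
has the Radon--Nikod\'{y}m property if $X$ does by martingales}, Proc. Amer.
Math. Soc. 61 (1976), 347--350.

\bibitem{Wi} A. Wi\'{s}nicki, \textit{Around the nonlinear Ryll-Nardzewski
theorem}, Math. Ann. 377 (2020), 267--279; arXiv:1903.12123.

\bibitem{Wi2} A. Wi\'{s}nicki, \textit{Amenable semigroups and nonexpansive
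dynamical systems}, arXiv:1909.09723.

\end{thebibliography}

\end{document}
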